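\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Coarse Moduli Spaces of Polystable Bundles]{Coarse Moduli Spaces of Polystable Bundles:\\ A Countability Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{bs2} Buchdahl and Schumacher proved that the weak normalization of their classifying space for polystable holomorphic vector bundles on a compact K\"ahler manifold is a coarse moduli space, once the topology is prescribed. A short proof is given here. All polystable bundles occur in countably many families of direct sums of stable bundles. This reduces the uniqueness axiom to the removability of closed countable sets for continuous functions of one complex variable.
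\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,\omega_X)$ denotes a compact, connected K\"ahler manifold. In \cite{bs1} Buchdahl and Schumacher gave the set of isomorphism classes of {\em polystable} holomorphic vector bundles on $X$ the structure of a reduced complex space $\cM_{GIT}$, in such a way that holomorphic families induce holomorphic maps. The main theorem of their sequel \cite{bs2} states that the weak normalization $\wh\cM_{GIT}$ is a {\em coarse moduli space with distinguished topology} in the weakly normal category. The purpose of this article is a simpler proof of that theorem.

The content of the theorem is the uniqueness axiom. If $\cQ$ is a second complex space with the same points and the same topology, for which families of polystable bundles also induce holomorphic maps, then the natural map $\chi:\wh\cM_{GIT}\to\cQ$ must be shown to be holomorphic. The obstacle is that polystability is not an open condition, so that the hypothesis on $\cQ$ cannot be applied to a semi-universal deformation. In \cite{bs2} this is overcome by a deformation theory for Seshadri filtrations. It rests upon relative extension sheaves, the Kempf-Ness theorem and the local analysis of \cite{bs0}, and it yields finitely many families of split filtrations which cover a neighborhood of a given point of $\cM_{GIT}$.

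The observation made here is that {\em countably} many families suffice, and that nothing needs to be known about how they degenerate or how their images fit together. Such families are obtained by taking direct sums of families of stable bundles (Proposition~\ref{pr:count}). On a holomorphic disk they force $\chi$ to be holomorphic outside a closed countable set, and such a set is removable (Proposition~\ref{pr:hol}). Apart from the existence of $\cM_{GIT}$ and its classifying maps, only two classical facts about bundles are quoted: Kuranishi's theorem and the openness of stability. Filtrations, group actions and the local models of $\cM_{GIT}$ do not enter the proof, nor does any result of \cite{bs2}.

The general plan of testing $\chi$ on families of split bundles, and of concluding by continuity, Riemann's extension theorem and weak normality, is due to Buchdahl and Schumacher \cite{bs2}. A related extension from the stable locus was used by Fan for Higgs bundles \cite[\S6]{fan}. The description of the non-stable locus of a moduli space by direct sums is familiar from the case of curves (see e.g.\ Narasimhan and Ramanan \cite{nr}). Proposition~\ref{pr:hol} is a variant of known descent statements on weakly normal spaces, such as \cite[Lemma~7]{bs2} for open surjective maps and the results of Barlet and Magn\'usson \cite[\S VI.1.1]{bm} for dominant semi-proper maps. The removability of closed countable sets is classical.

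\section{Weakly Normal Spaces}\label{se:wn}

All complex spaces are taken to be reduced. A space $Y$ is {\em weakly normal} if a continuous function on an open subset of $Y$ is holomorphic as soon as it is holomorphic at the regular points. Manifolds and normal spaces have this property. Every space $Y$ has a {\em weak normalization}. This is a weakly normal space $\wh Y$ with a holomorphic homeomorphism $\wh Y\to Y$, through which every holomorphic map from a weakly normal space to $Y$ factors holomorphically (see \cite{an}, \cite[Ch.~2]{fi}, \cite[\S72]{kk}).

From now on a {\em manifold} is a connected, second countable complex manifold, possibly a point. Finite sets are regarded as countable. The following standard decomposition will be used repeatedly.

\begin{lemma}\label{le:strata}
An analytic subset $A$ of an open subset of a manifold $T$ is a countable union of locally closed submanifolds of $T$.
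\end{lemma}

\begin{proof}
Put $A_0=A$, and let $A_{m+1}$ be the singular locus of $A_m$. The dimension drops at each step, so $A_m$ is empty for $m>\dim T$. Each set $A_m\setminus A_{m+1}$ is smooth and second countable. Hence it has countably many connected components, and these are manifolds.
\end{proof}

\section{Coarse Moduli Spaces}

A {\em family} over a complex space $Z$ is a holomorphic vector bundle $\cE$ on $X\times Z$. Its {\em fibers} are the bundles $\cE_z=\cE|X\times\{z\}$. Slope and stability refer to $\omega_X$, and a bundle is {\em polystable} if it is a direct sum of stable bundles of equal slope. The following notion was introduced in \cite[Definition~1]{bs2}.

\begin{definition}\label{de:coarse}
A complex space $\cN$ is a {\em coarse moduli space with distinguished topology} for a class $\cK$ of polystable bundles on $X$ if it has these properties:
\begin{itemize}
\item[(i)] Its underlying set is identified with the set of isomorphism classes $[E]$ of bundles $E$ in $\cK$.
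\item[(ii)] For every family $\cE$ over a space $Z$ with all fibers in $\cK$, the classifying map $Z\to\cN$, $z\mapsto[\cE_z]$, is holomorphic.
\item[(iii)] If a space $\cQ$ also has properties {\rm(i)} and {\rm(ii)}, and if the bijection $\chi:\cN\to\cQ$, $[E]\mapsto[E]$, is a homeomorphism, then $\chi$ is holomorphic.
\end{itemize}
\end{definition}

In the {\em weakly normal category} the spaces $\cN$, $Z$ and $\cQ$ are required to be weakly normal. Except in Corollary~\ref{co:sub}, the class $\cK$ consists of all polystable bundles.

\section{Summary of Known Results}

Three results are quoted. The first provides the space under discussion, and it is also the starting point of \cite{bs2}.

\begin{itemize}
\item[(A)] {\em There is a reduced complex space $\cM_{GIT}$ whose points are the isomorphism classes of polystable bundles on $X$. The classifying map $Z\to\cM_{GIT}$ of any family of polystable bundles over a reduced space $Z$ is holomorphic.}
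\end{itemize}

See \cite[Theorems~8 and~9, with Definition~4(i),(ii)]{bs1}. No uniqueness property of $\cM_{GIT}$ is taken from there.

For a differentiable complex vector bundle $F$ on $X$, let $\cH(F)$ be the set of holomorphic structures on $F$, i.e.\ of integrable semi-connections, with the $C^\infty$ topology. It lies in an affine space over the separable Fr\'echet space $A^{0,1}(\mathrm{End}\,F)$, so it is second countable. The second result is Kuranishi's theorem for arbitrary holomorphic vector bundles.

\begin{itemize}
\item[(B)] {\em For every point of $\cH(F)$ there are an open neighborhood $U\subset\cH(F)$ and a family over an analytic subset $S$ of a ball in some $\C^m$, such that every bundle defined by an element of $U$ is isomorphic to a fiber of this family.}
\end{itemize}

See Miyajima \cite{mi}, or the account in \cite[\S2]{bs0}. The neighborhoods found there are open for a Sobolev norm, hence also in the $C^\infty$ topology. The third result is the openness of stability (see \cite{lt} and \cite[Theorem~1.3(1)]{te}).

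\begin{itemize}
\item[(C)] {\em In a family over a manifold, the parameters with stable fiber form an open set in the classical topology.}
\end{itemize}

\section{Countable Coverings}

\subsection{Families of polystable bundles}

\begin{proposition}\label{pr:count}
There are countably many families $\cE^j$ over manifolds $T_j$, with all fibers polystable, such that every polystable bundle on $X$ is isomorphic to a fiber of some $\cE^j$.
\end{proposition}

\begin{proof}
Up to isomorphism there are only countably many differentiable complex vector bundles $F$ on $X$. Indeed, each is induced by a smooth map from $X$ to a Grassmannian, the space of such maps is separable in the uniform topology, and sufficiently close maps are homotopic.

By second countability, each $\cH(F)$ is covered by countably many of the neighborhoods $U$ from (B). Thus countably many of the families from (B) contain all holomorphic vector bundles on $X$. Decompose their parameter spaces into manifolds by Lemma~\ref{le:strata}. In each of these manifolds the stable locus is open by (C). Restriction to the connected components of the stable loci gives countably many families $\cF^i$ of stable bundles over manifolds $R_i$, in which every stable bundle occurs.

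Since $R_i$ is connected, all fibers of $\cF^i$ have the same rank and first Chern class, hence the same slope $\mu_i$. Let $j=(i_1,\dots,i_k)$ be a finite sequence of indices, repetitions allowed, with $\mu_{i_1}=\dots=\mu_{i_k}$. Put
$$
T_j=R_{i_1}\times\dots\times R_{i_k},\qquad
\cE^j=\bigoplus_{\ell=1}^k(\mathrm{id}_X\times \mathrm{pr}_\ell)^*\cF^{i_\ell}.
$$
There are countably many such sequences. Up to isomorphism, the fibers of the families $\cE^j$ are exactly the direct sums of stable bundles of equal slope.
\end{proof}

\subsection{A criterion for holomorphicity}

\begin{proposition}\label{pr:hol}
Let $\chi:Y\to Q$ be a continuous map of complex spaces, with $Y$ weakly normal. Let $\varphi_j:T_j\to Y$ be countably many holomorphic maps from manifolds whose images cover $Y$. If all maps $\chi\circ\varphi_j$ are holomorphic, then so is $\chi$.
\end{proposition}

\begin{proof}
Let $V\subset Q$ be an open set which is embedded as an analytic subset of a domain in some $\C^N$. The set $Y'=\chi^{-1}(V)$ is open, and it has to be shown that each component $f:Y'\to\C$ of $\chi$ is holomorphic. As $f$ is continuous and $Y$ is weakly normal, it suffices to do so on coordinate polydisks in the regular locus of $Y'$. By Osgood's lemma it even suffices to consider a disk $\Delta$ obtained from such a polydisk by fixing all coordinates but one. Let $B\subset\Delta$ be the closed set of points near which $f|\Delta$ is not holomorphic.

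Apply Lemma~\ref{le:strata} to the sets $\varphi_j^{-1}(\Delta)$, and restrict $\varphi_j$ to the resulting manifolds. This gives countably many holomorphic maps $p:W\to\Delta$ from manifolds, whose images cover $\Delta$, and for which $f\circ p$ is holomorphic.

If $p$ is not constant, then its image does not meet $B$. To see this, let $w\in W$ and $a=p(w)$. By the identity theorem $p$ is not constant on a coordinate ball centered at $w$, so it is not constant on some linear disk through $w$ in that ball. In a suitable local coordinate $t$ on this disk, centered at $w$, one has $p(t)=a+t^k$ with $k\geq1$. The function $f(a+t^k)$ is holomorphic near $t=0$, and it is unchanged when $t$ is multiplied by a $k$-th root of unity. Hence it is a convergent power series in $t^k$, which means that $f|\Delta$ is holomorphic near $a$.

Consequently $B$ is covered by the images of the constant maps $p$, so $B$ is countable. If $B$ were not empty, then, being locally compact, it would have an isolated point $b$ by Baire's theorem. The continuous function $f|\Delta$ would be holomorphic on a punctured neighborhood of $b$, and hence near $b$ by Riemann's theorem. This contradicts $b\in B$. So $B$ is empty.
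\end{proof}

\section{Existence of the coarse moduli space}

The main theorem of \cite{bs2} can now be deduced.

\begin{theorem}[{Buchdahl-Schumacher \cite[Theorem~1]{bs2}}]\label{th:main}
In the weakly normal category, $\wh\cM_{GIT}$ is a coarse moduli space with distinguished topology for the polystable holomorphic vector bundles on the compact K\"ahler manifold $X$.
\end{theorem}

\begin{proof}
Property (i) follows from (A), because $\wh\cM_{GIT}\to\cM_{GIT}$ is bijective. For a family of polystable bundles over a weakly normal space, the classifying map to $\cM_{GIT}$ is holomorphic by (A), and so it factors holomorphically through the weak normalization. This is (ii).

Let $\chi:\wh\cM_{GIT}\to\cQ$ be as in (iii), and take the families $\cE^j$ from Proposition~\ref{pr:count}. Their parameter spaces are manifolds, hence weakly normal. By (ii) the classifying maps $\varphi_j:T_j\to\wh\cM_{GIT}$ are holomorphic, and by (i) their images cover $\wh\cM_{GIT}$. The composition $\chi\circ\varphi_j$ is the classifying map of $\cE^j$ with values in $\cQ$, which is holomorphic by property (ii) of $\cQ$. Now Proposition~\ref{pr:hol} shows that $\chi$ is holomorphic.
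\end{proof}

The proof of (iii) uses less than is assumed. The map $\chi$ need only be continuous, the space $\cQ$ may be any reduced space, and property (ii) of $\cQ$ is needed only for families over manifolds. The argument also passes to subspaces.

\begin{corollary}\label{co:sub}
Let $Y$ be an analytic subset of an open subset of $\cM_{GIT}$, and let $\cK$ consist of the polystable bundles $E$ with $[E]\in Y$. Then $\wh Y$ is a coarse moduli space with distinguished topology for $\cK$ in the weakly normal category. If $Y$ is weakly normal, then the same holds in the category of reduced spaces.
\end{corollary}

\begin{proof}
By (A), a family with fibers in $\cK$ over a reduced space $Z$ has a holomorphic classifying map $Z\to Y$. This map factors through $\wh Y$ if $Z$ or $Y$ is weakly normal. So (i) and (ii) hold. For (iii), decompose the sets $\varphi_j^{-1}(Y)\subset T_j$ by Lemma~\ref{le:strata}, restrict the families $\cE^j$ to the resulting manifolds, and apply Proposition~\ref{pr:hol} to their classifying maps with values in $\wh Y$.
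\end{proof}

This applies to any union of connected components of $\cM_{GIT}$, for example to the bundles of a fixed differentiable type. It also contains two further statements of \cite{bs2}: Proposition~3 there, where $Y$ is the closure of the stable locus, and Corollary~3 there, where $Y$ is a connected component with unobstructed deformations and is therefore normal.

\begin{thebibliography}{99}

\bibitem{an} A.~Andreotti, F.~Norguet: La convexit\'e holomorphe dans l'espace analytique des cycles d'une vari\'et\'e alg\'ebrique. Ann.\ Scuola Norm.\ Sup.\ Pisa (3) {\bf 21} (1967), 31--82.

\bibitem{bm} D.~Barlet, J.~I.~Magn\'usson: Cycles of finite type. arXiv:2305.13005.

\bibitem{bs0} N.~Buchdahl, G.~Schumacher: Polystable bundles and representations of their automorphisms. Complex Manifolds {\bf 9} (2022), 78--113. Numbering as in the preprint {\em Polystability and the Hitchin-Kobayashi correspondence}, arXiv:2002.03548.

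\bibitem{bs1} N.~Buchdahl, G.~Schumacher: An analytic application of Geometric Invariant Theory. J.\ Geom.\ Phys.\ {\bf 165} (2021), 104237. Numbering as in arXiv:2008.04625.

\bibitem{bs2} N.~Buchdahl, G.~Schumacher: An analytic application of Geometric Invariant Theory II: Coarse moduli spaces. arXiv:2108.03255.

\bibitem{fan} Y.~Fan: Construction of the moduli space of Higgs bundles using analytic methods. arXiv:2004.07182.

\bibitem{fi} G.~Fischer: Complex Analytic Geometry. Lecture Notes in Mathematics {\bf 538}, Springer, 1976.

\bibitem{kk} L.~Kaup, B.~Kaup: Holomorphic Functions of Several Variables. De Gruyter, 1983.

\bibitem{lt} M.~L\"ubke, A.~Teleman: The Kobayashi-Hitchin Correspondence. World Scientific, 1995.

\bibitem{mi} K.~Miyajima: Kuranishi family of vector bundles and algebraic description of the moduli space of Einstein-Hermitian connections. Publ.\ Res.\ Inst.\ Math.\ Sci.\ {\bf 25} (1989), 301--320.

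\bibitem{nr} M.~S.~Narasimhan, S.~Ramanan: Moduli of vector bundles on a compact Riemann surface. Ann.\ of Math.\ (2) {\bf 89} (1969), 14--51.

\bibitem{te} A.~Teleman: Families of holomorphic bundles. Commun.\ Contemp.\ Math.\ {\bf 10} (2008), 523--551. Numbering as in arXiv:0704.2629.

\end{thebibliography}

\end{document}
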